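# Closed-form factorization of transcendental matrices: a converse to the Chebotarev–Khrapkov method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Wiener–Hopf factors of an $n\times n$ matrix can be built in finitely many steps from Cauchy integrals and solutions of algebraic differential equations. For a matrix whose entries satisfy such equations, this is possible if and only if differentially algebraic multipliers reduce it to block triangular form with commutative diagonal blocks. For $n=2$ the reduced matrix is triangular or has the Chebotarev–Khrapkov structure. For matrices rational in the variable and in real exponentials, the multipliers can be taken rational, and the criterion becomes a finite computation in linear algebra. If the poles are not periodic, the criterion remains valid when solutions of difference equations are admitted too. As applications, we find all the geometries for which a closed-form factorization exists in three problems: Khrapkov's notched wedge, a cracked strip, and a trifurcated waveguide.

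## 1. Introduction

Mixed boundary value problems of elasticity [1], [17], [18] and diffraction theory [5], [9], [23] lead to the vector Riemann–Hilbert problem $\Phi^+(t)=G(t)\Phi^-(t)+g(t)$, $t\in L$. Its solution rests on a factorization $G=X^+[X^-]^{-1}$ with $X^\pm$ analytic on the two sides of $L$. Cauchy integrals provide the factors when $G$ is triangular [8], and when it has the Chebotarev–Khrapkov structure [7], [17], [9]

$$G(t)=\alpha_1(t)I+\alpha_2(t)Q(t),\tag{1.1}$$

with $Q$ a polynomial $2\times2$ matrix. The case (1.1) and its commutative analogues of higher order reduce to scalar problems on Riemann surfaces [21], which are solved by theta functions [27], [5]. Antipov [3] expressed the factors of (1.1) through the Baker–Akhiezer function.

Outside these classes, exact solutions have been found one at a time [19]. Some meromorphic matrices with periodic poles are factorized by hypergeometric functions, whereas non-periodic poles have led to infinite linear systems [4]. Prössdorf and Speck [22] and Ehrhardt and Speck [10] studied the reduction of $2\times2$ matrices to the known forms by rational multipliers. Shanin and Doubravsky [24] gave a test for commutative factorization of a class of algebraic matrices. These results describe the reach of particular methods, and they leave open whether a different formula exists when the methods fail. Monodromy obstructions to solvability in finite terms [16] cannot settle this for wedges, strips and waveguides, because there the factors are single-valued.

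The aim of this paper is to prove a converse to the classical constructions. We allow any finite number of Cauchy integrations and solutions of algebraic differential equations, linear or not, in any order. For a matrix built from elementary or other differentially algebraic functions, we show that Cauchy integrals help only through the triangular and commutative structures (Theorem 1). For matrices rational in $t$ and in exponentials $e^{\lambda t}$, $\lambda$ real, we obtain an effective necessary and sufficient condition (Theorem 2). When $n=2$, it says that the rational reductions of [22], [10] exhaust the solvable cases.

The model for Theorem 1 is Kolchin's criterion for solvability of linear differential equations by quadratures [20]. The use of Kähler differentials comes from Ax [6] and Johnson [15]. The pole argument behind Theorem 2 goes back to Hölder's theorem on the Gamma function [14]. That theorem was extended to linear difference equations in [13], [2], but the factors considered here need not satisfy any difference equation.

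In section 2 we define closed forms and factorize the matrices of Chebotarev–Khrapkov type. Section 3 contains the converse. In section 4 we derive the effective criterion, and in section 5 we apply it to the three physical problems.

## 2. Closed forms and matrices of Chebotarev–Khrapkov type

### 2.1 Statement of the problem

We work in a field $\mathcal M$ of germs of meromorphic functions with two subfields $\mathcal M^\pm$. Three settings are treated together.

**(A)** $L$ is the real axis or a closed Jordan curve, and $D^\pm$ are its complementary domains on the sphere. $\mathcal M$ consists of the functions meromorphic near $L$, and $\mathcal M^\pm$ of those which continue meromorphically to $D^\pm$. If $L$ is the real axis, the elements of $\mathcal M^\pm$ must also be of bounded type (quotients of bounded analytic functions) in some half-plane $\pm\operatorname{Im}z>c$.

**(B)** $L$ is the real axis, and only its right end is retained. $\mathcal M$ consists of the functions meromorphic near some ray $(R,\infty)$. The elements of $\mathcal M^\pm$ are those which continue meromorphically to a quadrant $\operatorname{Re}z>R$, $\pm\operatorname{Im}z>0$, and from there to a half-plane $\pm\operatorname{Im}z>c$, where they are of bounded type.

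**(C)** We keep only those functions of (B) which, for every $c$, continue meromorphically to some half-strip $\operatorname{Re}z>R$, $|\operatorname{Im}z|<c$.

Put $\partial=d/dz$ and $\sigma_hf(z)=f(z+h)$. Let $\Theta$ be the set of operators $\partial^i$ in (A) and (B), and of operators $\partial^i\sigma_h$, $h\in\mathbb C$, in (C). A subfield is *stable* if it contains $\mathbb C(z)$ and is preserved by $\Theta$. By the Cauchy estimates, $\mathcal M^\pm$ are stable. So is

$$k=\mathcal M^+\cap\mathcal M^-.$$

For a closed curve, $k=\mathbb C(z)$. On the real axis $k$ contains $e^{iaz}$ for real $a$. In (B) and (C) it also contains every Puiseux series convergent at infinity, hence all algebraic functions and all Cauchy integrals over bounded contours.

Call $f\in\mathcal M$ *tame over* a stable field $E$ if the family $\theta f$, $\theta\in\Theta$, is algebraically dependent over $E$. Thus $f$ satisfies an algebraic differential equation or, in (C), an algebraic differential-difference equation. "Tame" alone means tame over $k$.

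**Definition.** The field $\mathcal C$ of functions *in closed form* is the smallest stable subfield of $\mathcal M$ with two properties:

1. If $f\in\mathcal M$ is tame over $\mathcal C$, then $f\in\mathcal C$.
2. If $\varphi^\pm\in\mathcal M^\pm$ and $\varphi^+-\varphi^-\in\mathcal C$, then $\varphi^\pm\in\mathcal C$.

The first property covers algebraic operations, quadratures, exponentials, and substitution into Bessel, hypergeometric or Painlevé functions. It covers Riemann theta functions too, since their partial derivatives generate a field of finite transcendence degree. In (C) it also admits solutions of difference equations, such as the Maliuzhinets function and the hypergeometric solutions of [4].

The second property gives $k\subset\mathcal C$ and covers the Cauchy integrals along $L$ of densities from $\mathcal C$. On the real axis these may be taken with any weight,

$$\varphi(z)=\frac{(z+i)^N}{2\pi i}\int_L\frac{f(t)\,dt}{(t+i)^N(t-z)}.$$

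Applied to $f'/f$, it yields the Wiener–Hopf factors of a scalar function $f\in\mathcal C$.

A *factorization* of $G\in GL_n(\mathcal M)$ is a pair $X^\pm\in GL_n(\mathcal M^\pm)$ such that

$$X^+=GX^-.\tag{2.1}$$

If $G$ is Hölder continuous and nonsingular on $L$, infinity included, the classical canonical matrix [26] provides one. Two factorizations differ by a right factor from $GL_n(k)$, so the following problem does not depend on the choice.

*Given $G$ with tame entries and a factorization (2.1), decide whether the entries of $X^\pm$ are in closed form.*

On the real axis, a closed form in the sense (A) restricts to one in the sense (B). A negative answer in (B) therefore implies a negative answer in (A).

### 2.2 Chebotarev–Khrapkov algebras

Let $K$ be a field with $\mathbb C(z)\subset K\subset k$. Choose square matrices $Q_1,\dots,Q_p$ over $K$ with irreducible characteristic polynomials and with orders adding up to $n$. The associated *CK algebra* $\mathcal A\subset M_n(K)$ consists of the block upper triangular matrices whose $j$-th diagonal block is a polynomial in $Q_j$.

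The elements of $\mathcal A_{\mathcal M}=\mathcal M\otimes_K\mathcal A$ are said to be *of CK type over $K$*. For $n=2$ they are the triangular matrices and the matrices $\alpha_1I+\alpha_2Q$ with $Q\in M_2(K)$.

*A unital subalgebra $\mathcal B\subset M_n(K)$ is conjugate over $K$ to a subalgebra of a CK algebra if and only if*

$$\operatorname{tr}\big((ab-ba)c\big)=0\quad\text{for all }a,b,c\in\mathcal B.\tag{2.2}$$

Necessity is clear. Conversely, (2.2) puts all commutators in the ideal $\{x\in\mathcal B:\operatorname{tr}(x\mathcal B)=0\}$. This ideal consists of nilpotent matrices, so it kills each composition factor of the $\mathcal B$-module $K^n$. Hence $\mathcal B$ acts on each factor through a field, over which the factor is one-dimensional. A primitive element of that field serves as $Q_j$.

Condition (2.2) is unaffected by extension of $K$. It holds exactly when $\mathcal B$ is triangularizable over the algebraic closure of $K$.

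We shall often use two facts of linear algebra.

- The reduced echelon basis of a subspace of $\mathcal M^N$ is unique. Hence a subspace with one basis over $\mathcal M^+$ and another over $\mathcal M^-$ has a basis over $k$.
- If a space of matrices contains an invertible matrix, then some complex linear combination of any basis is invertible.

### 2.3 Factorization of a matrix of CK type

*If $G_0$ is of CK type over $k$ and has entries in $\mathcal C$, then every factorization of $G_0$ is in closed form.*

Let $G_0\in\mathcal A_{\mathcal M}$ and $Y^+=G_0Y^-$. The subspaces $(Y^\pm)^{-1}\mathcal A_{\mathcal M}$ coincide, so they contain a matrix $R\in GL_n(k)$. Replacing $Y^\pm$ by $Y^\pm R$, we may assume $Y^\pm\in\mathcal A_{\mathcal M}$.

The derivation $\partial$ extends uniquely to the field $k[Q_j]$, and hence to the commutative algebra $\mathcal M\otimes_kk[Q_j]$. In this algebra the diagonal blocks $y^\pm$, $g$ of $Y^\pm$, $G_0$ satisfy

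$$\frac{\partial y^+}{y^+}-\frac{\partial y^-}{y^-}=\frac{\partial g}{g}.$$

By property 2, the coordinates of $\partial y^\pm/y^\pm$ in the basis $I,Q_j,Q_j^2,\dots$ lie in $\mathcal C$. The coordinates of $y^\pm$ then solve a linear differential system over $\mathcal C$, and so lie in $\mathcal C$.

For the remaining blocks, $i<j$, we have

$$(Y^+_{ii})^{-1}Y^+_{ij}-(Y^-_{ii})^{-1}Y^-_{ij}=(Y^+_{ii})^{-1}\sum_{i<l\le j}(G_0)_{il}Y^-_{lj}.\tag{2.3}$$

Property 2 and induction on $j-i$ finish the proof.

## 3. Reduction of a matrix with closed-form factors

In this section $G$ has tame entries and $X^\pm$ are in closed form. We attach a Lie algebra to the factorization and show that each Cauchy integration accounts for at most one step of its derived series.

### 3.1 Operators and differentials

For a stable field $E$, let $\mathcal D_E$ be the ring of finite sums $\sum a_\theta\theta$ with $a_\theta\in E$. It is a directed union of iterated skew polynomial and skew Laurent extensions of $E$. These are Noetherian domains, so $\mathcal D_E$ is a domain satisfying both Ore conditions. Consequently [12], the torsion elements of a left $\mathcal D_E$-module form a submodule, and *every finitely generated torsion-free module embeds in a free module*.

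Also, *an operator in $\mathcal D_{\mathcal M}$ that kills $\mathbb C(z)$ is zero*. To see this, apply it to $(z-a)^{-1}$, $a\in\mathbb C$, and use the uniqueness of partial fractions in $a$.

Let $\Omega=\Omega_{\mathcal M/k}$ be the space of Kähler differentials. Here $d$ vanishes on $k$; in particular $dz=0$. We use two standard facts, valid for fields $E\subset E'\subset\mathcal M$ of characteristic zero [11, Ch. 16]:

- Elements of $\mathcal M$ are algebraically dependent over $E$ if and only if their differentials are linearly dependent in $\Omega_{\mathcal M/E}$.
- The map $\mathcal M\otimes_{E'}\Omega_{E'/E}\to\Omega_{\mathcal M/E}$ is injective.

The rules $\partial(a\,df)=a'df+a\,d(f')$ and $\sigma_h(a\,df)=\sigma_ha\,d(\sigma_hf)$ make $\Omega$ a $\mathcal D_{\mathcal M}$-module [15]. On tensor products, $\partial$ acts by the Leibniz rule and the shifts act diagonally. The exterior derivative commutes with $\mathcal D_k$.

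For a stable field $E\supset k$, let $N(E)\subset\Omega$ be the preimage of the torsion submodule of $\Omega_{\mathcal M/E}=\Omega/\mathcal M\,dE$. Then $f$ is tame over $E$ if and only if $df\in N(E)$. Adjoining tame elements to $E$ does not change $N(E)$.

Only finitely many operations are needed to obtain $X^+$. Hence there are pairs $\varphi_j^\pm\in\mathcal M^\pm$, $j=1,\dots,r$, with the following properties. Let $E_j^\pm$ be the stable field generated by $k$ and $\varphi_1^\pm,\dots,\varphi_j^\pm$, with $E_0^\pm=k$. Then $\varphi_{j+1}^+-\varphi_{j+1}^-$ is tame over $E_j^+$, and the entries of $X^+$ are tame over $E_r^+$.

By induction, $N(E_j^+)=N(E_j^-)$. Denote this module by $N_j$, and put $V_j=\Omega/N_j$. The module $V_j$ is torsion-free.

Introduce the matrix of differentials

$$\omega=(X^+)^{-1}dX^+,\qquad d\omega=-\omega\wedge\omega .$$

The entries of $dG$ lie in $N_0$. Therefore

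$$\omega\equiv(X^-)^{-1}dX^-\pmod{N_0},\qquad d\varphi^+_{j+1}\equiv d\varphi^-_{j+1}\pmod{N_j},\qquad\omega\equiv0\pmod{N_r}.\tag{3.1}$$

### 3.2 Two properties of the modules $V_j$

Call an element of $V_j$ *two-sided* if it has one representative in $\mathcal M^+d\mathcal M^+$ and another in $\mathcal M^-d\mathcal M^-$. Such elements form a $\mathcal D_k$-module. By (3.1), it contains $d\varphi^+_{j+1}$ and the entries of $\omega$.

**(a)** *The space of $\mathcal M$-linear relations among finitely many two-sided elements has a basis over $k$.*

Let $W=\Omega_{\mathcal M^+/E_j^+}$, and let $T$ be its torsion submodule over $\mathcal D_{\mathcal M^+}$. With tensor products taken over $\mathcal M^+$, the module $\mathcal M\otimes W$ embeds in $\Omega_{\mathcal M/E_j^+}$. Its submodule $\mathcal M\otimes T$ is generated by torsion elements, so it is torsion. The quotient $\mathcal M\otimes(W/T)$ is torsion-free, because finitely generated submodules of $W/T$ embed in free modules.

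Hence $\mathcal M\otimes(W/T)$ embeds in $V_j$, and the space of relations has a basis over $\mathcal M^+$. In the same way it has a basis over $\mathcal M^-$, and therefore one over $k$.

**(b)** *The module $\Lambda^2V_j$ is torsion-free. The map $\delta:\Omega\to\Lambda^2V_j$ induced by the exterior derivative vanishes on $N_j$.*

We have $\Lambda^2V_j\subset V_j\otimes_{\mathcal M}V_j$. After embedding finitely generated submodules of $V_j$ in free modules, it suffices to show that $\mathcal D_{\mathcal M}\otimes_{\mathcal M}\mathcal D_{\mathcal M}$ is torsion-free.

Its elements are the bilinear operators $B(f,g)=\sum c_{\theta_1\theta_2}\,\theta_1f\,\theta_2g$. They are determined by their values on rational functions, and $P\in\mathcal D_{\mathcal M}$ acts on them by composition. Suppose $PB=0$ with $P\ne0$. Then $P\,B(\cdot,g)=0$ in the domain $\mathcal D_{\mathcal M}$ for each $g$, and so $B=0$.

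For $\eta\in N_j$ and $a\in\mathcal M$, the term $da\wedge\eta$ vanishes in $\Lambda^2V_j$. Thus $\delta$ is $\mathcal D_{\mathcal M}$-linear on $N_j$. It kills $\mathcal M\,dE_j^+$, and $N_j/\mathcal M\,dE_j^+$ is torsion. Since $\Lambda^2V_j$ is torsion-free, $\delta N_j=0$.

### 3.3 A solvable Lie algebra

For a matrix of operators $\ell=(\ell_{ab})\in M_n(\mathcal D_k)$, write $\ell(\omega)=\sum\ell_{ab}\omega_{ab}$. Put

$$\mathcal R_j=\{\ell:\ \ell(\omega)\in N_j\},\qquad \mathfrak m_j=\Big\{M\in M_n(\mathcal D_k):\ \sum_{a,b}\ell_{ab}M_{ab}=0\ \text{ for all }\ell\in\mathcal R_j\Big\}.$$

Let $W_j\subset V_j$ be the $\mathcal D_k$-module generated by the entries of $\omega$. The elements of $\mathfrak m_j$ are exactly the images of $\omega$ under the homomorphisms $W_j\to\mathcal D_k$.

Applying the operators to the function $1$, define the complex vector spaces

$$\mathfrak h_j=\{M(1):\ M\in\mathfrak m_j\}\subset M_n(k).$$

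The set $\mathfrak m_j$ is closed under right multiplication by $k$, so $M(f)\in\mathfrak h_j$ for all $f\in k$. Moreover $\mathfrak h_0\supset\mathfrak h_1\supset\dots\supset\mathfrak h_r=0$. We claim that

$$[\mathfrak h_j,\mathfrak h_j]\subset\mathfrak h_{j+1}.\tag{3.2}$$

Take $\ell\in\mathcal R_{j+1}$ and write $\varphi=\varphi^+_{j+1}$. By the definition of $N_{j+1}$, there are $P,P_1\in\mathcal D_{\mathcal M}$ with $P\neq0$ such that

$$P\,\ell(\omega)=P_1\,d\varphi\quad\text{in }V_j.$$

This is a linear relation among the two-sided elements $\theta\ell(\omega)$ and $\theta\,d\varphi$. By (a) we may take $P,P_1\in\mathcal D_k$, still with $P\ne0$. The right-hand side is then the exact differential $d(P_1\varphi)$. Applying $\delta$ and using (b), we obtain $P\,\ell(\omega\wedge\omega)=0$, and hence

$$\ell(\omega\wedge\omega)=0\quad\text{in }\Lambda^2V_j.\tag{3.3}$$

By (a), $\mathcal M\otimes_kW_j$ embeds in $V_j$. So (3.3) already holds in $\Lambda^2_kW_j\subset W_j\otimes_kW_j$.

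Let $M_1,M_2\in\mathfrak m_j$ and $f\in k$. The assignments $\omega\mapsto M_1(1)$ and $\omega\mapsto M_2(f)$ define $\mathcal D_k$-linear maps $W_j\to k$. Their product is a $\mathcal D_k$-linear map $W_j\otimes_kW_j\to k$, and it turns (3.3) into

$$\ell\big([M_1(1),M_2(f)]\big)=0.$$

This holds for all $f\in k$ and all $\ell\in\mathcal R_{j+1}$. Therefore the matrix of operators $f\mapsto[M_1(1),M_2(f)]$ belongs to $\mathfrak m_{j+1}$. Its value at $f=1$ gives (3.2).

Thus $\mathfrak h_0$ is a solvable Lie algebra, and so is its span over $k$. By Lie's theorem it is triangularizable over the algebraic closure of $k$. The associative algebra it generates therefore satisfies (2.2), and lies in $R\mathcal AR^{-1}$ for some CK algebra $\mathcal A$ over $k$ and some $R\in GL_n(k)$.

### 3.4 Construction of the multipliers

Let $\ell$ be a $k$-linear form vanishing on $R\mathcal AR^{-1}$. For each $M\in\mathfrak m_0$, the operator $\sum\ell_{ab}M_{ab}$ kills $k$, so it is zero. Since $W_0$ embeds in a free module, it follows that $\ell(\omega)=0$ in $V_0$.

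Replace $X^\pm$ by $X^\pm R$. In view of (3.1), we now have

$$(X^\pm)^{-1}dX^\pm\in\mathcal A\otimes_kV_0.\tag{3.4}$$

Consider the subspaces $U^\pm=X^\pm\mathcal A_{\mathcal M}\subset M_n(\mathcal M)$. Let $e=X^\pm a$, $a\in\mathcal A_{\mathcal M}$, be a member of the reduced echelon basis of $U^\pm$. Its entries lie in $\mathcal M^\pm$. By (3.4),

$$de=X^\pm\big((X^\pm)^{-1}dX^\pm\,a+da\big)\in U^\pm\otimes_{\mathcal M}V_0.$$

The pivot coordinates of $e$ are $0$ or $1$, so those of $de$ vanish. Hence $de=0$ in $V_0$, and the entries of $e$ are tame.

Choose an invertible complex linear combination $A^\pm$ of this basis. Then $(A^\pm)^{-1}X^\pm\in\mathcal A_{\mathcal M}$, and consequently $(A^+)^{-1}GA^-\in\mathcal A_{\mathcal M}$.

Conversely, if such tame matrices $A^\pm$ exist, section 2.3 applies to $G_0=(A^+)^{-1}GA^-$. We have proved the following.

**Theorem 1.** *In each of the settings (A), (B), (C), let $G\in GL_n(\mathcal M)$ have tame entries and admit a factorization. Its factors are in closed form if and only if*

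$$G=A^+G_0\,[A^-]^{-1},\tag{3.5}$$

*where $A^\pm\in GL_n(\mathcal M^\pm)$ have tame entries and $G_0$ is of CK type over $k$.*

*In particular, if $L$ is a closed curve and $n=2$, then $A^\pm$ are differentially algebraic, and $G_0$ is triangular or has the form (1.1) with a polynomial matrix $Q$.*

## 4. Matrices rational in exponentials

### 4.1 The class of matrices

From now on $L$ is the real axis. Let $\lambda_1,\dots,\lambda_m$ be real numbers, linearly independent over $\mathbb Q$, and put $u_j=e^{\lambda_jz}$. Any finite set of real exponentials consists of monomials $u^\nu$, $\nu\in\mathbb Z^m$, for a suitable choice of the $\lambda_j$.

*The functions $u_j$ are algebraically independent over $\mathcal M^+$ and over $\mathcal M^-$.* Otherwise $\sum a_ie^{\mu_iz}=0$ with distinct real $\mu_i$ and nonzero $a_i$ that are bounded and analytic in a half-plane. The coefficient of the largest exponent then decays exponentially as $x=\operatorname{Re}z\to+\infty$ on a horizontal line. This contradicts the convergence of $\int\log|a_i|\,(1+x^2)^{-1}dx$ for a nonzero bounded analytic function.

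For a Laurent polynomial in $u$, let $\deg_\pm$ be the maximum of $\pm\lambda\cdot\nu$ over its monomials. For a quotient, take the difference of the degrees. For a matrix, take the maximum over the entries.

Let $\mathbb C(z)\subset K\subset k$. We consider matrices $G\in GL_n(K(u))$ with

$$\deg_\pm G\le0,\qquad\deg_\pm G^{-1}\le0.\tag{4.1}$$

Their entries are tame. In the principal case $K=\mathbb C(z)$, condition (4.1) says only that $G$ and $G^{-1}$ have at most power growth at the two ends of $L$.

Write $G=p^{-1}\sum_\nu G_\nu u^\nu$, with $p$ a scalar polynomial and $G_\nu\in M_n(K)$. Let $\mathcal S$ be the span of the $G_\nu$ over $K$. Its dimension is the number of entries of $G$ that are linearly independent over $K$. Choose an invertible $G_*\in\mathcal S$, and let

$$\mathcal B=\text{the $K$-algebra generated by }\mathcal S\,G_*^{-1}.\tag{4.2}$$

This algebra does not depend on the choice of $G_*$, since it contains the inverses of its invertible elements.

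In setting (C) one more hypothesis is needed. Call an irreducible $p\in k[u^{\pm1}]$ *periodic* if $\sigma_hp$ is an associate of $p$ for some $h\ne0$. We assume:

**(P)** *For some nonzero scalar $f\in K(u)$, the denominators of $fG$ and $(fG)^{-1}$ have no periodic factors.*

*No irreducible factor of $u^\nu-\rho(z)$ is periodic if $\rho$ is a nonconstant Puiseux series convergent at infinity.* Indeed, a periodic factor would also divide $cu^\nu-\sigma_h\rho$, where $c=e^{h\lambda\cdot\nu}$. This forces $\sigma_h\rho=c\rho$. Then $\rho'/\rho$ is a periodic Puiseux series tending to zero, so it vanishes and $\rho$ is constant.

### 4.2 Elimination of the transcendental multipliers

Suppose that the factors of $G$ are in closed form. Take $A^\pm$ and $\mathcal A$ from Theorem 1, and put $U^\pm=A^\pm\mathcal A_{\mathcal M}$, so that $U^+=GU^-$. We show that both subspaces have bases over $k$.

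Let $F^\pm\subset\mathcal M^\pm$ be the stable field generated by $k$ and the entries of the reduced echelon basis of $U^\pm$. These entries are tame. The relation $U^+=GU^-$ gives

$$F^+(u)=F^-(u).$$

Define derivations $\nabla_j$ of this field by $\nabla_jF^-=0$ and $\nabla_ju_i=\delta_{ij}u_i$. They commute with $\Theta$, as one checks on generators. Their common kernel is $F^-$.

Fix a member $e$ of the echelon basis of $U^+$, an entry $y$ of $e$, and an index $j$. We prove that $g=\nabla_jy\in F^+(u)$ is zero.

*An expression for $g$.* Put $B=(\nabla_jG)G^{-1}$. Since $G^{-1}e\in U^-$ and $U^-$ has a basis over $F^-$, we have $\nabla_j(G^{-1}e)\in U^-$. Multiplication by $G$ gives $\nabla_je-Be\in U^+$. The pivot coordinates of $\nabla_je$ vanish. Hence $\nabla_je$ is the projection of $Be$, along $U^+$, onto the non-pivot coordinates. It follows that

$$g=\sum_{a,b}c_{ab}B_{ab},\qquad c_{ab}\in F^+.\tag{4.3}$$

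This expression is unchanged when a scalar matrix is added to $B$, that is, when $G$ is replaced by $fG$.

*An equation for $g$.* Take a polynomial relation of least degree over $k$ among the $\theta y$, and apply $\nabla_j$ to it. We obtain

$$Pg=0,\qquad0\ne P\in\mathcal D_{F^+}.\tag{4.4}$$

*Absence of poles.* Suppose that $g$ has a pole along an irreducible $q\in F^+[u^{\pm1}]$. Being a non-unit, $q$ has at least two terms.

Every monomial of $\partial q$ occurs in $q$. So if $q$ divided $\partial q$, the quotient would lie in $F^+$. The ratio of two terms of $q$ would then be a complex constant, contrary to the independence of the $u_j$. Therefore each differentiation raises the order of the pole along $q$ by exactly one. In settings (A) and (B) this contradicts (4.4).

In setting (C), formula (4.3) and hypothesis (P) show that $q$ divides a non-periodic irreducible $p\in k[u^{\pm1}]$. For $h\neq0$ the polynomials $p$ and $\sigma_hp$ are coprime over $k$, hence over $F^+$. So the shifts $\sigma_hq$ are pairwise non-associated.

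Order $\mathbb C$ lexicographically. Let $h_0$ be the largest $h$ such that $g$ has a pole along $\sigma_hq$, and let $h_1$ be the largest shift occurring in $P$. Only the terms of $Pg$ with shift $h_1$ have a pole along $\sigma_{h_0+h_1}q$. Among them, the term with the highest derivative has a pole of strictly highest order. This again contradicts (4.4).

Thus in all three settings $g$ is a Laurent polynomial in $u$.

*Degrees.* An element of $K(u)$ with $\deg_+\le0$ is the sum of an element of $K$ and a term of negative degree, because $\lambda\cdot\nu=0$ only for $\nu=0$. The derivation $\nabla_j$ kills $K$ and does not raise degrees in $K(u)$. The same holds for $\deg_-$.

Hence (4.1) gives $\deg_\pm B<0$, and (4.3) gives $\deg_\pm g<0$. A nonzero Laurent polynomial has $\deg_++\deg_-\ge0$. Therefore $g=0$.

We conclude that $y\in F^+\cap F^-=k$, so $F^+=k$. Then $F^-(u)=k(u)$, and comparison of transcendence degrees gives $F^-=k$. So there are matrices $R^\pm\in GL_n(k)$ with $U^\pm=R^\pm\mathcal A_{\mathcal M}$, and

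$$G\in R^+\mathcal A_{\mathcal M}(R^-)^{-1}.$$

Since the $u_j$ are independent over $k$, each $G_\nu$ lies in $R^+\mathcal A(R^-)^{-1}$. Hence $\mathcal B\subset R^+\mathcal A(R^+)^{-1}$, and $\mathcal B$ satisfies (2.2).

### 4.3 The criterion

If $\mathcal B$ satisfies (2.2), section 2.2 gives $G=RG_0R^{-1}G_*$, with $R\in GL_n(K)$ and $G_0$ of CK type over $K$. After a conjugation over $k$, such a $G_0$ is of CK type over $k$. By Theorem 1, any representation $G=R_1G_0R_2$ of this kind yields factors in closed form.

Let $n=2$, and work over the algebraic closure of $K$. Condition (2.2) means that $\mathcal S$ maps some line into a line. Equivalently, the orthogonal complement $\mathcal S^\perp$ with respect to the quadratic form $\det$ contains a nonzero isotropic vector. This always happens if $\dim\mathcal S\le2$, and never if $\dim\mathcal S=4$. For $\dim\mathcal S=3$ it happens exactly when $\det$ is degenerate on $\mathcal S$.

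Still for $n=2$, suppose that $x^+=Gx^-$ has a nonzero solution $x^\pm\in(\mathcal M^\pm)^2$ in closed form. Complete $x^\pm$ by constant columns to invertible matrices $T^\pm$. Then $(T^+)^{-1}GT^-$ is triangular, with entries in $\mathcal C$. By section 2.3, the matrices $(T^\pm)^{-1}X^\pm$, and hence $X^\pm$, are in closed form.

We collect these results.

**Theorem 2.** *Let $G\in GL_n(K(u))$ satisfy (4.1) and admit a factorization. In setting (C), assume (P) as well. The following are equivalent:*

*(i) The factors of $G$ are in closed form.*

*(ii) The algebra (4.2) satisfies the trace condition (2.2).*

*(iii) $G=R_1G_0R_2$, where $R_1,R_2\in GL_n(K)$ and $G_0$ is of CK type over $K$.*

*For $n=2$ they are also equivalent to each of the following:*

*(iv) Either $\dim\mathcal S\le2$, or $\dim\mathcal S=3$ and $\det$ is degenerate on $\mathcal S$.*

*(v) The problem $x^+=Gx^-$ has a nonzero solution in closed form.*

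Condition (ii) need only be checked on a basis of $\mathcal B$, which has at most $n^2$ elements.

When $K=\mathbb C(z)$ and $G$ is Hölder continuous and nonsingular on $L\cup\{\infty\}$, the positive case calls for no more than the classical tools. Take for $G_*$ the rational matrix with $\deg_+(G-G_*)<0$. The eigenvalues of $G_0=R^{-1}GG_*^{-1}R$ then tend to $1$ at both ends of $L$. The diagonal blocks give scalar problems on compact Riemann surfaces, of the kind solved in [27], [21], [3]. The other blocks follow from (2.3) by Cauchy integrals.

Hypothesis (P) cannot be dropped in setting (C). If $G$ is $h$-periodic, then $(X^+)^{-1}\sigma_hX^+=(X^-)^{-1}\sigma_hX^-$ has entries in $k$. The factors then solve a linear difference system, whether or not (ii) holds.

## 5. The wedge, the strip and the waveguide

Each matrix below is normalized by an elementary scalar factor so that it tends to $I$ at both ends of the contour. It therefore has a factorization. The scalar factors have closed-form factorizations and do not affect the answer.

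### 5.1 A wedge with a notch at the vertex

An elastic wedge $-\beta_2<\psi<\beta_1$, with $\beta_1,\beta_2>0$, has traction-free faces and a crack along $\psi=0$, $0<r<1$ [17], [18]. Take the Airy function in the form $r^{1-s}F(\psi)$. On either side of the crack, $F$ is a combination of

$$\sin x\sin sx\quad\text{and}\quad\cos x\sin sx-s\sin x\cos sx,$$

where $x$ is the angular distance to the free face.

The tractions on $\psi=0$ have amplitudes $s(s-1)F(0)$ and $sF'(0)$. The jumps of $\partial_ru_\psi$ and $\partial_ru_r$ are proportional to the jumps of $F'''/(s+1)$ and $F''$. Eliminating the coefficients gives Khrapkov's matrix

$$G=\frac{\tan\pi s}{2}\begin{pmatrix}a+sb&s(s-1)c\\-s(s+1)c&a-sb\end{pmatrix},\tag{5.1}$$

where $\Delta(\beta)=\sin^2\beta s-s^2\sin^2\beta$ and

$$a=\sum_{j=1}^2\frac{\sin\beta_js\cos\beta_js}{\Delta(\beta_j)},\qquad b=\sum_{j=1}^2\frac{\sin\beta_j\cos\beta_j}{\Delta(\beta_j)},\qquad c=\frac{\sin^2\beta_1}{\Delta(\beta_1)}-\frac{\sin^2\beta_2}{\Delta(\beta_2)}.$$

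Here $s=s_0+iz$, and the line $\operatorname{Re}s=s_0$ avoids the poles of $G$ and $G^{-1}$. We take $K=\mathbb C(z)$. Direct expansion gives

$$a^2-s^2b^2+s^2(s^2-1)c^2=\frac{\Delta(\beta_1+\beta_2)}{\Delta(\beta_1)\Delta(\beta_2)}.\tag{5.2}$$

The left-hand side is a nondegenerate quadratic form in $a,b,c$. So condition (iv) holds if and only if $a,b,c$ are linearly dependent over $K$.

If $\beta_1=\beta_2$, then $c=0$. Otherwise the functions $a$, $1/\Delta(\beta_1)$, $1/\Delta(\beta_2)$ have the distinct degrees $0$, $-2\beta_1$, $-2\beta_2$, and are independent. The determinant of the coefficients expressing $b,c$ through the last two of them equals

$$-\sin\beta_1\sin\beta_2\sin(\beta_1+\beta_2).$$

Thus (iv) fails exactly when $\beta_1\ne\beta_2$ and none of these three sines vanishes.

In that case (P) holds. Indeed, if $\sin\beta\ne0$, then $\Delta(\beta)$ is a unit times a product of four binomials $e^{i\beta s}-\rho(s)$. The functions $\rho$ are the roots of $\rho^2\mp2is\rho\sin\beta-1=0$, which are algebraic and nonconstant.

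### 5.2 A strip with a semi-infinite crack

Let the crack run parallel to the free faces of a homogeneous strip, at distances $h_1$ and $h_2$ from them. This is the asymmetric double cantilever beam, treated numerically in [25]. Its matrix is the small-angle limit of the one above:

$$G=\frac{\tanh t}{2}\begin{pmatrix}a+tb&it^2c\\-it^2c&a-tb\end{pmatrix},\tag{5.3}$$

where $\Delta(h)=\sinh^2ht-h^2t^2$ and

$$a=\sum_{j=1}^2\frac{\sinh h_jt\cosh h_jt}{\Delta(h_j)},\qquad b=\sum_{j=1}^2\frac{h_j}{\Delta(h_j)},\qquad c=\frac{h_1^2}{\Delta(h_1)}-\frac{h_2^2}{\Delta(h_2)}.$$

The contour is a horizontal line avoiding the poles of $G$ and $G^{-1}$. In place of (5.2) we have

$$a^2-t^2b^2-t^4c^2=\frac{\Delta(h_1+h_2)}{\Delta(h_1)\Delta(h_2)},$$

and the determinant of the coefficients is $-h_1h_2(h_1+h_2)\ne0$. The argument of section 5.1 shows that (P) holds, and that (iv) holds only for $h_1=h_2$.

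### 5.3 A trifurcated waveguide

Two hard half-planes with aligned edges divide a hard-walled acoustic duct into channels of widths $h_1,h_2,h_3$. Problems of this kind are considered in [23]. Let $\gamma=(z^2-\kappa^2)^{1/2}$ with $\operatorname{Im}\kappa>0$. Up to a scalar factor, the matrix relating the normal velocities on the two dividing lines to the jumps of the potential is

$$G=\frac12\begin{pmatrix}f_1&-f_2\\-f_2&f_3\end{pmatrix},\tag{5.4}$$

$$f_1=\coth\gamma h_1+\coth\gamma h_2,\qquad f_2=\frac1{\sinh\gamma h_2},\qquad f_3=\coth\gamma h_2+\coth\gamma h_3.$$

We use settings (B) and (C), with $K$ the field of Puiseux series convergent at infinity. Then $e^{h\gamma}=e^{hz}e^{h(\gamma-z)}$, and the last factor is a nonconstant element of $K$. Since

$$f_1f_3-f_2^2=\frac{\sinh\gamma(h_1+h_2+h_3)}{\sinh\gamma h_1\sinh\gamma h_2\sinh\gamma h_3},$$

conditions (4.1) and (P) hold. The form $\det$ is nondegenerate on symmetric matrices. So (iv) holds if and only if $f_1,f_2,f_3$ are dependent over $K$.

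They are dependent when $h_1=h_3$. Otherwise, by symmetry, assume $h_1<h_3$. The functions $f_3$, $f_2$, $f_1-f_3$ have degrees $0$, $-h_2$, $-2h_1$. A dependence therefore requires $h_2=2h_1$, and $f_1-f_3$ must be a multiple of $f_2$.

For $h_2=2h_1$ we have

$$f_1-f_3-f_2=\coth\gamma h_2-\coth\gamma h_3.$$

The right-hand side either vanishes or has degree less than $-h_2$. So it is a multiple of $f_2$ only if $h_3=h_2$.

In all the dependent cases, (5.4) has the form (1.1) with a constant $Q$. Its factors are then in closed form in setting (A) as well.

Theorem 2 now gives the complete lists.

**Theorem 3.** *In each of the settings (A), (B), (C):*

1. *The matrix (5.1) of the notched wedge has closed-form factors if and only if*
$$(\beta_1-\beta_2)\,\sin\beta_1\,\sin\beta_2\,\sin(\beta_1+\beta_2)=0.$$
2. *The matrix (5.3) of the cracked strip has closed-form factors if and only if $h_1=h_2$.*
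3. *The matrix (5.4) of the trifurcated waveguide has closed-form factors if and only if $h_1=h_3$, or $h_1:h_2:h_3$ equals $1:2:2$ or $2:2:1$.*

*In all other cases the homogeneous vector problem has no nonzero solution in closed form.*

The first list includes the oblique edge crack in a half-plane ($\beta_1+\beta_2=\pi$) and the kinked semi-infinite crack ($\beta_1+\beta_2=2\pi$), both solved by Khrapkov.

## Conclusions

We have shown that triangular and commutative structures account for every factorization of a differentially algebraic matrix by Cauchy integrals and differential equations, up to multipliers that themselves satisfy differential equations. For matrices rational in the variable and in real exponentials, the multipliers are rational, and a finite test decides whether a closed form exists. If the test fails and the poles are not periodic, difference equations do not help either. In particular, Khrapkov's solution of the wedge problem cannot be extended to general angles by any of these means.

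The results have three limits. First, the oscillating exponentials $e^{iaz}$ belong to $k$ and are treated as known. For matrices containing them, a negative answer is conclusive, but a positive answer gives the factors only up to a matrix over $k$. Second, definite integrals with kernels other than Cauchy's are covered only when they are tame over $\mathcal C$. Third, the theorems concern the factors as functions of $z$. They do not exclude explicit formulas for particular numbers, such as an energy release rate.
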